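# Depth and formality in the K-theory of cohomogeneity-one actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the integral equivariant K-theory of a simply-connected cohomogeneity-one manifold is Cohen–Macaulay, and describe it, with no assumption on the isotropy groups. When the acting group has torsion-free fundamental group, we decide exactly when such an action is K-theoretically equivariantly formal and when every complex vector bundle is stably equivariant. For arbitrary actions of such groups with orbit space an interval, we show that the equivariant K-theory is free over the representation ring if and only if the manifold is simply-connected and some isotropy group has maximal rank.

&nbsp;

Cohomogeneity-one manifolds are a major source of examples in non-negative curvature. If the singular orbits have codimension two, a construction of Grove and Ziller [GZ] puts a non-negatively curved metric on the manifold and on each of its equivariant vector bundles [AGZ, §1.2]. It is therefore useful to know which bundles are equivariant. Stably, this asks for the image of the forgetful map
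$$f\colon K_G^*(M)\to K^*(M).$$
The action is *K-theoretically equivariantly formal* if $f$ is surjective.

Throughout, $G$ is a compact, connected Lie group acting smoothly on a closed, connected manifold $M$ with orbit space an interval. By Mostert's theorem [Mo], $M$ is the double mapping cylinder of $G/K^-\leftarrow G/H\to G/K^+$, where $K^\pm/H=S^{\ell_\pm}$ is the unit sphere of the slice representation $V_\pm$. We put
$$n=\operatorname{rk}G,\qquad r=\max\{\operatorname{rk}K^-,\operatorname{rk}K^+\},\qquad c=n-r .$$
The Mayer–Vietoris sequence reads
$$0\to K^0_G(M)\to RK^-\times RK^+\to RH\to K^1_G(M)\to 0. \tag{0.1}$$

Carlson [C1] made (0.1) explicit for connected isotropy groups with restricted fundamental groups. He also proved that $f$ is surjective if and only if $c=0$, provided $\pi_1G$ is torsion-free and the commutator subgroups of the connected groups $K^\pm$ are products of simply-connected groups and groups $\mathrm{SO}(2m+1)$. The homogeneous analogue, due to Pittie and Steinberg [Pi, St], needs no such condition on the connected isotropy group. In real cohomology, Goertsches and Mare [GM] showed that every cohomogeneity-one action is Cohen–Macaulay.

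We replace all the hypotheses on isotropy by the vanishing of one group,
$$\Pi=\pi_1(EG\times_GM)=\operatorname{coker}(\pi_1G\to\pi_1M).$$
It vanishes whenever $K^\pm$ are connected. It also vanishes whenever $M$ is simply-connected, in which case the isotropy groups may well be disconnected. The structure theorem has two cases.

**Theorem 3.2.** *If $\Pi=1$ and at least one of $\ell_\pm$ is odd, then $K^1_G(M)=0$, and $K^0_G(M)=RK^-\times_{RH}RK^+$ is a Cohen–Macaulay $RG$-module of dimension $r+1$.*

If $\Pi=1$ and both spheres are even-dimensional, then $H$ and $K^\pm$ are connected and share a maximal torus. Let $X$ be its character lattice and $W\le \mathrm{GL}(X)$ the group generated by the Weyl groups $W_\pm$ of $K^\pm$. There is a character $\varepsilon\colon W\to\{\pm1\}$ whose restriction to each of $W_\pm$ has kernel the Weyl group $W_H$ of $H$. Write $\mathbb Z[X]^{W,\varepsilon}$ for the module of $y\in\mathbb Z[X]$ with $wy=\varepsilon(w)y$ for all $w\in W$.

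**Theorem 4.1.** *If $\Pi=1$ and both $\ell_\pm$ are even, then*
$$K^0_G(M)\cong\mathbb Z[X]^W,\qquad K^1_G(M)\cong\mathbb Z[X]^{W,\varepsilon},$$
*with the evident module structure and with zero product on $K^1_G(M)$. Both are Cohen–Macaulay $RG$-modules of dimension $r+1$.*

Under Carlson's hypotheses, $K^1_G(M)$ is free of rank one over $K^0_G(M)$ [C1, §5]. We determine exactly when this happens, and Example 4.2 shows that it can fail.

These theorems settle equivariant formality. They also settle surjectivity in degree zero, which is what geometry requires.

**Theorem 5.2.** *Suppose $\pi_1G$ is torsion-free and $\Pi=1$.*

*(a) The map $f$ is surjective if and only if $c=0$.*

*(b) The map $K^0_G(M)\to K^0(M)$ is surjective if and only if either $c=0$, or $c=1$ and at least one of $\ell_\pm$ is odd.*

Amann, González-Álvaro and Zibrowius [AGZ] sought to relax the condition $c=0$ in degree zero. They obtained (b) after tensoring with $\mathbb Q$, for connected isotropy groups and two odd spheres. The integral statement has the following consequence.

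**Corollary 5.3.** *Suppose $M$ is simply-connected, both singular orbits have codimension two, and $c\le1$. Then for every complex vector bundle $E\to M$, some product $E\times\mathbb R^k$ has a complete metric of non-negative sectional curvature.*

Theorem A(1) of [AGZ] gives this conclusion when $c=0$ and the isotropy groups are connected and satisfy Carlson's hypothesis. The corollary also covers, for instance, the seven-manifolds $P_k$, $Q_k$ and $R$ of [GWZ].

The hypothesis $\Pi=1$ cannot be deleted from Theorem 5.2 (Example 5.8). For the stronger property of freeness it is necessary, and we obtain a characterization that assumes nothing about the isotropy groups or $\pi_1M$.

**Theorem 5.6.** *Suppose $\pi_1G$ is torsion-free. The following are equivalent.*

*(i) $K^*_G(M)$ is a free $RG$-module.*

*(ii) $f$ is surjective and $K^*(M)$ is torsion-free.*

*(iii) $M$ is simply-connected and $c=0$.*

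Surjectivity alone can still be decided away from the prime $2$.

**Theorem 5.7.** *Suppose $\pi_1G$ is torsion-free and $\pi_1M$ is finite, and let $p$ be an odd prime. Then $f\otimes\mathbb Z_{(p)}$ is surjective if and only if $c=0$ and $p\nmid|\pi_1M|$.*

We do not have a group-theoretic criterion for surjectivity of $f$ when $c=0$ and $\pi_1M$ is infinite or a nontrivial $2$-group. For $2$-groups both outcomes occur.

The paper is organized as follows. Section 1 collects facts about the double mapping cylinder. Section 2 estimates the depth of modules attached to compact Lie groups, without using the classification of transitive actions on spheres. Sections 3 and 4 prove the two structure theorems, and Section 5 treats formality.

## 1. Double mapping cylinders

We write $K_0$ for the identity component of a compact Lie group $K$, and $\operatorname{rk}K$ for the rank of $K_0$. K-theory has compact supports. A real representation is *orientable* if its determinant is trivial. We let $\omega_\pm$ be the determinant of $V_\pm$ and put $H_\pm=H\cap K_0^\pm$.

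By [C1, §2], the sequence (0.1) determines the products. The ring $K^0_G(M)$ is the fibre product, it acts on $K^1_G(M)$ through multiplication in $RH$, and products of odd classes vanish.

Since $M\smallsetminus G/K^+\cong G\times_{K^-}V_-$, there is also an exact sequence
$$0\to K^0_{K^-}(V_-)\to K^0_G(M)\to RK^+\to K^1_{K^-}(V_-)\to K^1_G(M)\to0. \tag{1.1}$$
For any representation $V$ of a group $K$ with unit sphere $K/H$, the disc–sphere pair gives
$$0\to K^0_K(V)\to RK\to RH\to K^1_K(V)\to0. \tag{1.2}$$

By van Kampen's theorem, $\Pi$ is the pushout of $\pi_0K^-\leftarrow\pi_0H\to\pi_0K^+$. Part (a) below is a variant of a criterion in [GWZ, §1].

**Lemma 1.1.**

*(a) $\Pi=1$ if and only if $\ell_\pm\ge1$ and $H=H_-H_+$.*

*(b) If $\Pi$ is finite, one of $K^\pm$ surjects onto it. If $\Pi$ is infinite, $K^-$ surjects onto a quotient of $\Pi$ of order two.*

*(c) If $c=0$, then $\Pi=\pi_1M$.*

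*Proof.* If $\ell_\pm=0$, then $K^\pm/H\cong\mathbb Z/2$ is a quotient of $\Pi$. If both $\ell_\pm$ vanish, then $\Pi$ surjects onto the infinite group $\mathbb Z/2*\mathbb Z/2$. If $\ell_\pm\geq1$, then $K^\pm=K_0^\pm H$, so $\pi_0K^\pm=H/H_\pm$ and $K^\mp$ surjects onto $\Pi$. If both $\ell_\pm$ are positive, then $\Pi=H/H_-H_+$. This proves (a) and (b).

If $c=0$, a maximal torus $T$ of $G$ has a fixed point. As $\pi_1T\to\pi_1G$ is surjective, $\pi_1G\to\pi_1M$ is trivial. ∎

## 2. Depth of representation rings

For a finitely generated module $N$ over a Noetherian ring, let $\operatorname{depth}N$ be the infimum of its depths at all maximal ideals, so that $\operatorname{depth}0=\infty$. We use the following facts from [BH, §1.2].

- Depth is unchanged by restriction of scalars along a finite ring map.
- A direct summand has at least the depth of the whole module.
- If $0\to N'\to N\to N''\to0$ is exact, then $\operatorname{depth}N\ge\min\{\operatorname{depth}N',\operatorname{depth}N''\}$ and $\operatorname{depth}N'\ge\min\{\operatorname{depth}N,\operatorname{depth}N''+1\}$.

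Call $\mathbb Z[x_1,\dots,x_a,t_1^{\pm1},\dots,t_b^{\pm1}]$ a *standard ring of rank $a+b$*. It is regular, and all its maximal ideals have height $a+b+1$. If $G$ has torsion-free fundamental group, $RG$ is standard of rank $n$ [Ho, St].

By Segal [Se1], $RK$ is Noetherian of dimension $\operatorname{rk}K+1$, and the representation ring of a closed subgroup is finite over it. By (0.1), $K^*_G(M)$ thus has dimension at most $r+1$. To prove it Cohen–Macaulay of that dimension, it suffices to show that its depth is at least $r+1$.

### 2.1. The covering lemma

Define the *defect* of $g\in K$ by
$$\delta_K(g)=\operatorname{rk}K-\operatorname{rk}Z_K(g).$$
Let $S$ be a maximal torus of $Z_K(g)$. Every element of the component $\gamma=K_0g$ is conjugate into $Sg$, and $\delta_K$ is constant on $\gamma$ [dS; Se1, §1]. We write $C_\gamma$ for the closed abelian group generated by $S$ and $g$. Its identity component is $S$.

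The defect of $g$ is zero exactly when $g$ acts on $K_0$ by an inner automorphism. We call $K$ *inner* if this holds for all $g\in K$. A *covering* is a surjective homomorphism with finite kernel. Coverings preserve defects.

**Lemma 2.1.** *Let $K$ be a compact Lie group.*

*(a) If $\tilde K\to K$ is a covering, then $R\tilde K$ is finite over $RK$. For a $K$-space $Y$, the $RK$-module $K^*_K(Y)$ is naturally a direct summand of $K^*_{\tilde K}(Y)$.*

*(b) $K$ is covered by a group $\Lambda\rtimes\Gamma$, where $\Lambda$ is the product of a simply-connected group and a torus, and $\Gamma$ is finite and preserves a pinning of $\Lambda$. The defect of an element of $\Gamma$ is the codimension of its fixed space in the Cartan subalgebra of the pinning. Elements of defect zero act trivially on $\Lambda$.*

*(c) If $K$ is inner, then $\operatorname{depth}RK\ge\operatorname{rk}K+1$.*

*Proof.* (a) The ring $R\tilde K$ embeds in $\prod_\gamma RC_\gamma$, the product being over the components of $\tilde K$. Each $RC_\gamma$ is finite over the representation ring of the image of $C_\gamma$ in $K$, and hence over $RK$. Taking fibrewise invariants under the kernel of the covering gives the natural retraction.

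(b) The stabilizer in $K$ of a pinning of $[K_0,K_0]$ meets every component of $K$, and its identity component is the torus $Z(K_0)_0$. It therefore has a finite subgroup $\Gamma$ meeting every component [BS, Lemme 5.11]. Let $\Lambda$ be the product of $Z(K_0)_0$ and the universal cover of $[K_0,K_0]$.

The fixed space of a pinned automorphism in the Cartan subalgebra contains a regular element, so it is maximal abelian in the fixed subalgebra. This gives the formula for the defect. A pinned inner automorphism is trivial.

(c) The covering in (b) is now $\Lambda\times\Gamma$. Its representation ring $R\Lambda\otimes R\Gamma$ is free over the standard ring $R\Lambda$, which has rank $\operatorname{rk}K$. Apply (a). ∎

### 2.2. A lemma for reflection groups

Let $X$ be a lattice, $W\le\mathrm{GL}(X)$ a finite group generated by reflections, and $\varepsilon\colon W\to\{\pm1\}$ a character. Fix a chamber and let $X^+$ be the set of dominant elements of $X$. Let $X^+_\varepsilon\subseteq X^+$ consist of those whose stabilizers lie in $\ker\varepsilon$.

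The next proof adapts the usual treatment of multiplicative invariants; compare [Bo, VI, §3], [Lo] and [Re].

**Lemma 2.2.** *The $\mathbb Z[X]^W$-module $\mathbb Z[X]^{W,\varepsilon}$ has depth at least $\operatorname{rk}X+1$. It is free of rank one if and only if $X^+_\varepsilon$ is a translate of $X^+$.*

*Proof.* The primitive vectors $\alpha\in X$ negated by reflections $s_\alpha\in W$ form a reduced root system $\Phi$ with Weyl group $W$. Let $P$ be its weight lattice, and let $X_0$ be the projection of $X$ to $(X\otimes\mathbb Q)^W$. Then $X$ has finite index in $\tilde X=X_0\oplus P$, and $\mathbb Z[\tilde X]^W$ is standard of rank $\operatorname{rk}X$ [Bo, VI, §3, Thm. 1].

For either lattice, the orbit sums $m_\mu$ of the dominant weights form a basis of the invariants. The signed orbit sums $a_\lambda$, for dominant $\lambda$ with stabilizer in $\ker\varepsilon$, form a basis of the $\varepsilon$-semi-invariants.

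Let $\Phi^+_\varepsilon$ be the set of positive roots with $\varepsilon(s_\alpha)=-1$, let $\rho_\varepsilon$ be half their sum, and set
$$\Delta=\prod_{\alpha\in\Phi^+_\varepsilon}(e^{\alpha/2}-e^{-\alpha/2}).$$
The reflection in a simple root $\alpha$ permutes $\Phi_\varepsilon^+\smallsetminus\{\alpha\}$. Hence $\rho_\varepsilon$ is the sum of the fundamental weights of the simple roots in $\Phi^+_\varepsilon$, and $\Delta\in\mathbb Z[\tilde X]^{W,\varepsilon}$.

The stabilizer of a dominant weight is generated by simple reflections, so $\tilde X^+_\varepsilon=\rho_\varepsilon+\tilde X^+$. Since $\Delta m_\mu=a_{\rho_\varepsilon+\mu}+(\text{lower terms})$, triangularity gives
$$\mathbb Z[\tilde X]^{W,\varepsilon}=\Delta\cdot\mathbb Z[\tilde X]^W .$$
This module has depth $\operatorname{rk}X+1$. The ring $\mathbb Z[\tilde X]^W$ is finite over $\mathbb Z[X]^W$, and discarding monomials outside $X$ retracts the module onto $\mathbb Z[X]^{W,\varepsilon}$. This proves the depth estimate.

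If $X^+_\varepsilon=\lambda+X^+$, the same triangularity shows that $a_\lambda$ is a free generator. Conversely, give $X$ a translation-invariant total order in which the positive roots are positive. The leading exponents of nonzero invariants and semi-invariants make up $X^+$ and $X^+_\varepsilon$ respectively, and leading exponents add under multiplication. A generator with leading exponent $\lambda$ therefore forces $X^+_\varepsilon=\lambda+X^+$. ∎

### 2.3. Lemmas for slices

For a character $\omega\colon K\to\{\pm1\}$, let $\mathbb R_\omega$ be the corresponding real line.

**Lemma 2.3.** *Suppose $\omega$ is surjective, $K_1=\ker\omega$ is inner, and every element outside $K_1$ has defect one. Then*
$$\operatorname{depth}K^0_K(\mathbb R_\omega)\ge\operatorname{rk}K,\qquad \operatorname{depth}K^1_K(\mathbb R_\omega)\ge\operatorname{rk}K+1 .$$

*Proof.* By (1.2), the two modules are the kernel and the cokernel of $RK\to RK_1$. By Lemma 2.1 we may assume $K=\Lambda\rtimes\Gamma$. Then $K_1=\Lambda\times\Gamma_1$, and $\Gamma$ acts on $\Lambda$ through an involution $\theta$. On the weight lattice $X$, this involution is a reflection preserving $X^+$.

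The irreducible representations of $K_1$ are the $U_\lambda\boxtimes\nu$, with $\lambda\in X^+$ and $\nu$ an irreducible representation of $\Gamma_1$. The group $K/K_1$ permutes them, and we denote its generator by $\theta$ as well. A fixed irreducible has two extensions to $K$, differing by $\omega$. A two-element orbit is the restriction of a single irreducible.

*The cokernel.* The image of $RK$ is $(RK_1)^\theta$, so $1-\theta$ identifies the cokernel with the anti-invariants in $R\Lambda\otimes R\Gamma_1$. Over $(R\Lambda)^\theta$, these form a direct sum with one summand for each orbit of the $\nu$. A two-element orbit contributes $R\Lambda$, and a fixed $\nu$ contributes the anti-invariants of $R\Lambda$.

Both kinds of summand have depth at least $\operatorname{rk}K+1$. For the second, apply Lemma 2.2 to the group generated by $\theta$ and the Weyl group of $\Lambda$, with $\varepsilon$ trivial on the Weyl group and $\varepsilon(\theta)=-1$.

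*The kernel.* Put $\hat\Lambda=\Lambda\rtimes\langle\theta\rangle$, a quotient of $K$ by a finite group. For $\lambda\in(X^+)^\theta$, let $\hat U_\lambda$ be the extension of $U_\lambda$ to $\hat\Lambda$ in which $\theta$ fixes the highest weight vector. Choose an extension $\hat\nu$ to $\Gamma$ of each fixed $\nu$.

The elements $(1-\omega)\hat U_\lambda\hat\nu$ form a basis of the kernel. As an $R\hat\Lambda$-module, the kernel is thus a direct sum of copies of $(1-\omega)R\hat\Lambda$. This module is isomorphic to the ring $B$ of restrictions of virtual characters to the coset $\Lambda\theta$, the ring of twining characters of [Ja].

The ring $B$ has as a basis the restrictions $b_\lambda$ of the characters of the $\hat U_\lambda$, and $b_\lambda b_\mu=b_{\lambda+\mu}+(\text{lower terms})$. Since $\theta$ permutes the fundamental weights and preserves the character lattice of the torus factor, $(X^+)^\theta\cong\mathbb N^a\times\mathbb Z^b$ with $a+b=\operatorname{rk}K-1$. By triangularity, $B$ is standard of rank $\operatorname{rk}K-1$, so its depth is $\operatorname{rk}K$. ∎

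**Lemma 2.4.** *Let $K$ act orthogonally on $V$ with unit sphere $K/H$, and let $h\in H$. Then*
$$\delta_K(h)-\delta_H(h)=\begin{cases}0&\text{if }\det h=1,\\ 1&\text{if }\det h=-1\text{ and }\dim V\text{ is even},\\ -1&\text{if }\det h=-1\text{ and }\dim V\text{ is odd}.\end{cases}$$

*Proof.* The tangent space at the base point to the unit sphere of $V^h$ is $\mathfrak k^h/\mathfrak h^h$. Hence $Z_K(h)_0$ is transitive on the component of that sphere through the base point.

For a transitive action on a sphere, the rank of the group exceeds that of the stabilizer by $1$ in odd dimensions and by $0$ in even dimensions. So $\operatorname{rk}Z_K(h)-\operatorname{rk}Z_H(h)$ is $1$ if $\dim V^h$ is even and $0$ otherwise. Compare with the case $h=1$, noting that $\dim V^h\equiv\dim V\pmod 2$ exactly when $\det h=1$. ∎

We now use the equivariant Thom isomorphism for complex and for spin representations [Se2, At]. Changing $V$ by spin representations is a device used for finite groups by Karoubi [Ka, 1.10–1.11].

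**Proposition 2.5.** *Let $K$ act orthogonally on $V$ with unit sphere $K/H$. Suppose $d=\dim V\ge2$ and $H$ is inner.*

*(a) If $V$ is orientable, then $K$ is inner, $K^{d+1}_K(V)=0$, and $\operatorname{depth}K^d_K(V)\ge\operatorname{rk}K+1$.*

*(b) If $V$ is not orientable, then $d$ is even, $\operatorname{depth}K^0_K(V)\ge\operatorname{rk}K+1$, and $\operatorname{depth}K^1_K(V)\ge\operatorname{rk}K$.*

*Proof.* Put $\omega=\det V$. Since $H$ meets every component of $K$, Lemma 2.4 shows that $\ker\omega$ is inner. If $\omega$ is nontrivial, it also shows that $d$ is even, because defects are non-negative, and that all elements outside $\ker\omega$ have defect one.

(a) Pull back $\mathrm{Spin}(V)\to\mathrm{SO}(V)$ to a double covering $\tilde K\to K$. Then $K^*_{\tilde K}(V)$ is a copy of $R\tilde K$ in degree $d$, and $\tilde K$ is inner. Apply Lemma 2.1.

(b) The representation $V\oplus\mathbb R_\omega$ is orientable and odd-dimensional. Let $\tilde K$ be the double covering over which it becomes spin. Since $\mathbb R_\omega\oplus\mathbb R_\omega$ is complex,
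$$K^i_{\tilde K}(V)\cong K^i_{\tilde K}(V\oplus\mathbb R_\omega\oplus\mathbb R_\omega)\cong K^{i-1}_{\tilde K}(\mathbb R_\omega).$$
Apply Lemma 2.3 to $\tilde K$, and then Lemma 2.1(a). ∎

## 3. The case of an odd-dimensional sphere

The assumption $\Pi=1$ is what allows us to apply Proposition 2.5 to both slices.

**Lemma 3.1.** *If $\Pi=1$, then $H$ is inner. If in addition $V_\mp$ is not orientable, then $\ell_\pm=1$.*

*Proof.* We have $H=H_-H_+$. If $\ell_\pm\ge2$, the sphere is simply-connected and $H_\pm=H_0$. If $\ell_\pm=1$, then $H_0$ is the identity component of the kernel of $K^\pm\to\mathrm O(V_\pm)$. It is then normal in $K^\pm$, and the connected group $K^\pm_0$ acts on it by inner automorphisms. In both cases $H_\pm$ acts on $H_0$ by inner automorphisms, so $H$ is inner.

The character $\omega_\mp$ is trivial on $K_0^\mp$, and $K^\mp=K_0^\mp H_\pm$. If $\omega_\mp$ is nontrivial, then $H_\pm\ne H_0$, so $\ell_\pm=1$. ∎

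We prove the theorem of the introduction in a more detailed form. The exact sequences in its first case are used as in the cohomological argument of [GM].

**Theorem 3.2.** *If $\Pi=1$ and at least one of $\ell_\pm$ is odd, then $K^1_G(M)=0$, and $K^0_G(M)=RK^-\times_{RH}RK^+$ is a Cohen–Macaulay $RG$-module of dimension $r+1$. Moreover, up to exchanging signs, one of the following holds.*

*(a) $V_+$ is even-dimensional and orientable. Then $K^0_G(M)\to RK^-$ is surjective with kernel $(\Delta^+-\Delta^-)\cdot R'$. Here $\Delta^\pm$ are the half-spin representations of $V_+$, and $R'$ is spanned by the irreducible representations of the spin double cover of $K^+$ that do not descend to $K^+$.*

*(b) Both $V_\pm$ are non-orientable planes. Then $K^0_G(M)$ is a direct summand of $RH_0\otimes K^0_{\mathrm{Sp}(1)}(S^4)$, where $S^4$ is the unit sphere in the irreducible five-dimensional representation.*

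*Proof.* Note that $r=\operatorname{rk}H+1$. Suppose neither slice is both even-dimensional and orientable, and say $\ell_-$ is odd. Then $V_-$ is not orientable, so $\ell_+=1$ by Lemma 3.1. Hence $V_+$ is not orientable, and $\ell_-=1$. So the two cases are exhaustive.

**Case (a).** By Proposition 2.5(a) and (1.2), the map $RK^+\to RH$ is surjective. Its kernel is the image of $K^0_{K^+}(V_+)$, which the spin Thom isomorphism identifies with $(\Delta^+-\Delta^-)R'$. The sequence (0.1) now gives $K^1_G(M)=0$ and the stated description.

The group $K^+$ is inner of rank $r$, so $\operatorname{depth}RK^+\ge r+1$. We also have
$$\operatorname{depth}K^0_{K^-}(V_-)\ge r+1,\qquad\operatorname{depth}K^1_{K^-}(V_-)\ge r .$$
Indeed, if $\dim V_-$ is even, then $\operatorname{rk}K^-=r$, and either part of Proposition 2.5 gives both inequalities. If $\dim V_-$ is odd, then $V_-$ is orientable and $\operatorname{rk}K^-=r-1$, so the first module vanishes and the second has depth at least $r$.

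In (1.1), the kernel of the surjection $RK^+\to K^1_{K^-}(V_-)$ therefore has depth at least $r+1$. The module $K^0_G(M)$ is an extension of this kernel by $K^0_{K^-}(V_-)$, so it too has depth at least $r+1$.

**Case (b).** Here $H_0$ is normal in both $K^\pm$. Thus $L=N_G(H_0)_0$ contains $K^\pm_0$, and hence contains $H=H_-H_+$. Choose a closed, connected, normal subgroup $L_1$ of $L$ with $L=H_0L_1$ and $H_0\cap L_1$ finite. It commutes with $H_0$.

The groups $S_\pm=(K^\pm\cap L_1)_0$ are circles normalized by $H$, and $K_0^\pm=H_0S_\pm$. Let $g_\pm$ generate the finite cyclic group $H\cap S_\pm$, so that $H=H_0\langle g_-\rangle\langle g_+\rangle$.

The circle $S_\pm$ rotates the plane $V_\pm$ nontrivially, so $h\in H$ acts on it by $s\mapsto s^{\omega_\pm(h)}$. Since $\omega_\pm$ is nontrivial on $H$ and trivial on $H_\pm$, the element $g_+$ inverts $S_-$ and $g_-$ inverts $S_+$. Computing the commutator in two ways gives
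$$g_-^{-2}=g_+g_-g_+^{-1}g_-^{-1}=g_+^2 .$$
This element lies in $S_-$ and commutes with $g_+$, so it is its own inverse. Thus $g_-^2=g_+^2$, and $g_\pm$ both have order $2$ or both have order $4$.

In $\mathrm{Sp}(1)$, consider the quaternion group $Q=\langle i,j\rangle$ and the groups $P_-=\{e^{it}\}Q$ and $P_+=\{e^{jt}\}Q$. The relations above give a homomorphism $Q\to H$ with $i\mapsto g_-$ and $j\mapsto g_+$. It extends to homomorphisms $P_\pm\to K^\pm\cap L_1$ taking the identity components onto $S_\pm$, with degree one if $g_\pm$ have order $4$ and degree two otherwise. In either case the preimage of $H$ is exactly $Q$. We obtain compatible coverings
$$H_0\times P_\pm\to K^\pm,\qquad H_0\times Q\to H,$$
all with the same kernel.

Taking invariants under this kernel exhibits $RK^-\times RK^+\to RH$ as a direct summand of
$$RH_0\otimes(RP_-\times RP_+\to RQ).$$
The groups $Q<P_\pm<\mathrm{Sp}(1)$ form the diagram of the action on $S^4$ [GZ]. The five-dimensional representation is spin, so the Thom isomorphism and the disc–sphere sequence show that $K^1_{\mathrm{Sp}(1)}(S^4)=0$ and that $K^0_{\mathrm{Sp}(1)}(S^4)$ is free of rank two over $R\mathrm{Sp}(1)$.

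Therefore $K^1_G(M)=0$, and $K^0_G(M)$ is a summand of $RH_0\otimes K^0_{\mathrm{Sp}(1)}(S^4)$. This ring is finite over $RG$ by Lemma 2.1(a), and it is free over $R(H_0\times\mathrm{Sp}(1))$. By Lemma 2.1(c), its depth is at least $\operatorname{rk}H+2=r+1$. ∎

## 4. The case of two even-dimensional spheres

Suppose $\Pi=1$ and both $\ell_\pm$ are even. By Lemma 1.1(a), $\ell_\pm\ge2$, so $H_\pm=H_0$ and all three groups are connected of rank $r$.

The group $W$ is finite, since it lies in the image in $\mathrm{GL}(X)$ of the compact normalizer in $G$ of the common maximal torus. Because $\chi(K^\pm/H)=2$, the group $W_H$ has index two in both $W_\pm$ and is normal in $W$. The quotient $D=W/W_H$ is generated by two involutions $w_\pm$, possibly equal. It is therefore dihedral, as observed in [CGHM], and it has a character $\varepsilon$ with $\varepsilon(w_\pm)=-1$.

**Theorem 4.1.** *If $\Pi=1$ and both $\ell_\pm$ are even, then*
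$$K^0_G(M)\cong\mathbb Z[X]^W,\qquad K^1_G(M)\cong\mathbb Z[X]^{W,\varepsilon},$$
*with the evident module structure and with zero product on $K^1_G(M)$. Both are Cohen–Macaulay $RG$-modules of dimension $r+1$. The ring $K^*_G(M)$ is an exterior algebra over $K^0_G(M)$ on one odd generator if and only if $X^+_\varepsilon$ is a translate of $X^+$.*

*Proof.* The ring $RH=\mathbb Z[X]^{W_H}$ has a basis of $W_H$-orbit sums, which $D$ permutes, and $RK^\pm=(RH)^{w_\pm}$. Thus $K^0_G(M)=(RH)^D=\mathbb Z[X]^W$.

The $\mathbb Z[X]^W$-linear operator $A=\sum_{d\in D}\varepsilon(d)\,d$ annihilates $RK^\pm$. It therefore induces a map
$$K^1_G(M)=RH/(RK^-+RK^+)\longrightarrow\mathbb Z[X]^{W,\varepsilon}. \tag{4.1}$$
Both sides decompose according to the $D$-orbits of basis elements $b$, and we check bijectivity on each orbit. Since $b+w_\pm b\in RK^\pm$, we have $db\equiv\varepsilon(d)b$ on the left for all $d\in D$. So each summand on the left is cyclic.

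If the orbit is free, the summand on the right is infinite cyclic and generated by $Ab$. The map on this summand is then bijective.

Otherwise, let $b$ be the orbit sum of $\lambda\in X$. Its stabilizer in $D$ is the image of the stabilizer of $\lambda$ in $W$. The latter is generated by reflections, and every reflection in $W$ is conjugate to one in $W_-$ or $W_+$ [Hu, §§1.12, 1.14]. Hence the nontrivial stabilizer of $b$ contains a conjugate of $w_-$ or $w_+$. After translating $b$, we may assume it is fixed by $w_-$ or $w_+$. Then $b$ lies in $RK^-$ or $RK^+$, so the summand on the left vanishes. The summand on the right vanishes as well, because the coefficient of $b$ in a semi-invariant equals its own negative.

So (4.1) is an isomorphism. The products were recalled in Section 1. The remaining assertions follow from Lemma 2.2, applied to $\varepsilon$ and to the trivial character. ∎

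**Example 4.2.** Take $G=G_2$, $K^\pm=\mathrm{SO}(4)$ and $H=\mathrm U(2)$. Then $X=\{(a,b)\in\mathbb Z^2:a\equiv b\bmod2\}$, and $W$ acts by sign changes. The set $X^+$ is given by $a,b\ge0$, and $X^+_\varepsilon$ by $a\ge1$, $b\ge0$. The latter has two minimal elements, $(1,1)$ and $(2,0)$, so it is not a translate of $X^+$. Thus $K^1_G(M)$ is not cyclic over $K^0_G(M)$. It is nevertheless free over $RG$, by Theorem 5.6.

## 5. Equivariant formality

From now on, $T$ is a maximal torus of $G$.

### 5.1. Actions with $\Pi=1$

We begin with a rational obstruction, valid for all $G$ and $\Pi$. Part (a) is known [GM], and (b) extends the necessity of the rational criterion of [AGZ]. Cohomology has rational coefficients.

**Lemma 5.1.** *Suppose $c\ge1$.*

*(a) The map $f\otimes\mathbb Q$ is not surjective.*

*(b) If $f\otimes\mathbb Q$ is surjective in degree zero, then $c=1$ and $H_G^{\rm odd}(M)=0$.*

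*Proof.* The Chern character of an equivariant class extends over the Borel construction. So surjectivity of $f\otimes\mathbb Q$ in one parity implies surjectivity of $H^*_G(M)\to H^*(M)$ in that parity.

The $T$-action has finitely many isotropy groups, each of dimension at most $r$. Choose subtori $1=T_0<T_1<\dots<T_n=T$ with $\dim T_i=i$ such that $T_c$ has only finite isotropy groups. Then $H^*_{T_i}(M)$ is finite-dimensional for $i\le c$. Consider the Gysin sequences
$$H^{k-2}_{T_i}(M)\xrightarrow{u_i}H^k_{T_i}(M)\to H^k_{T_{i-1}}(M)\to H^{k-1}_{T_i}(M)\xrightarrow{u_i}H^{k+1}_{T_i}(M).$$

If $f\otimes\mathbb Q$ were surjective, the nilpotent operator $u_1$ would be injective on $H^*_{T_1}(M)\neq0$. This proves (a).

Under the hypothesis of (b), $u_1$ is injective on $H^{\rm odd}_{T_1}(M)$, which therefore vanishes. Whenever $H^{\rm odd}_{T_{i-1}}(M)=0$, the operator $u_i$ is surjective on $H^{\rm odd}_{T_i}(M)$ and injective on $H^{\rm even}_{T_i}(M)$. The first statement forces $H^{\rm odd}_{T_i}(M)=0$, so by induction $H^{\rm odd}_G(M)\subseteq H^{\rm odd}_T(M)=0$. The second, for $i=2$, contradicts finite-dimensionality if $c\ge2$. ∎

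When $\pi_1G$ is torsion-free, we have Hodgkin's spectral sequence
$$\operatorname{Tor}^{RG}_*(\mathbb Z,K^*_G(M))\Longrightarrow K^*(M),$$
whose edge map is induced by $f$ [Ho, Sn, Mc].

**Theorem 5.2.** *Suppose $\pi_1G$ is torsion-free and $\Pi=1$.*

*(a) The map $f$ is surjective if and only if $c=0$.*

*(b) The map $K^0_G(M)\to K^0(M)$ is surjective if and only if either $c=0$, or $c=1$ and at least one of $\ell_\pm$ is odd.*

*Proof.* The ring $RG$ is standard of rank $n$, and $K^*_G(M)$ has depth $r+1$ by Theorems 3.2 and 4.1. By the Auslander–Buchsbaum formula [BH, Thm. 1.3.3],
$$\operatorname{pd}_{RG}K^*_G(M)\le c. \tag{5.1}$$
For $c\le1$, the spectral sequence therefore reduces to exact sequences
$$0\to\mathbb Z\otimes_{RG}K^i_G(M)\to K^i(M)\to\operatorname{Tor}^{RG}_1(\mathbb Z,K^{i+1}_G(M))\to0 .$$
The last term vanishes if $c=0$. It also vanishes for $i=0$ if one of $\ell_\pm$ is odd, since then $K^1_G(M)=0$. This proves sufficiency in both parts.

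Necessity follows from Lemma 5.1 once we know that $H^{\rm odd}_G(M)\ne0$ when both $\ell_\pm$ are even. By Mayer–Vietoris, this group is $H^*(BH)/(H^*(BK^-)+H^*(BK^+))$. The operator $A$ of Section 4 annihilates the denominator, but not the nonzero semi-invariant polynomial $\prod_{\alpha\in\Phi_\varepsilon^+}\alpha\in H^*(BH)$. ∎

**Corollary 5.3.** *Suppose $M$ is simply-connected, both singular orbits have codimension two, and $c\le1$. Then for every complex vector bundle $E\to M$, some product $E\times\mathbb R^k$ has a complete metric of non-negative sectional curvature.*

*Proof.* Replace $G$ by a connected finite cover with torsion-free fundamental group. This changes neither $c$ nor $\ell_\pm=1$, and $\Pi$ remains trivial. By Theorem 5.2(b), $[E]$ is a difference of classes of $G$-bundles. Every $G$-bundle is a summand of a product bundle [Se2], so some $E\oplus\mathbb C^m$ underlies a $G$-bundle. Its total space has a metric of non-negative curvature by [GZ] and [AGZ, §1.2]. ∎

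### 5.2. The fundamental group as an obstruction

Fix a prime $p$, and let $\mathfrak m\subset RT$ be the ideal generated by $p$ and the augmentation ideal. Related consequences of the surjectivity of $f$ appear in [C2].

**Lemma 5.4.** *If $f\otimes\mathbb Z_{(p)}$ is surjective, then $K^*_T(M)_{\mathfrak m}$ has depth at least $n$. If moreover $K^*(M)$ has no $p$-torsion, the depth is at least $n+1$.*

*Proof.* Choose a basis $t_1,\dots,t_n$ of the characters of $T$, and let $T_i$ be the common kernel of $t_{i+1},\dots,t_n$. Put $N_i=K^*_{T_i}(M)_{\mathfrak m}$. These are finitely generated modules [Se2], and $N_0=K^*(M)_{(p)}$. By hypothesis, every $N_i$ surjects onto $N_0$.

By the Gysin sequence, if $N_i\to N_{i-1}$ is surjective, then $1-t_i$ is injective on $N_i$ with cokernel $N_{i-1}$. Suppose $N_j\to N_{j-1}$ is surjective for all $j<i$. Then $N_0=N_{i-1}/(1-t_1,\dots,1-t_{i-1})N_{i-1}$, so Nakayama's lemma shows that $N_i\to N_{i-1}$ is surjective too.

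By induction, $1-t_n,\dots,1-t_1$ is a regular sequence on $N_n$ with quotient $N_0$. If $N_0$ is torsion-free, we may append $p$. ∎

Flat bundles give an upper bound for the same depth.

**Lemma 5.5.** *Let $\bar\Pi$ be a finite quotient of $\Pi$, of order divisible by $p$, onto which one of $K^\pm$ surjects. Let $s$ be the largest rank of $Z_{K^\pm}(g)$, taken over both signs and all $g\in K^\pm$ whose image in $\bar\Pi$ is a nontrivial element of $p$-power order. Then $K^*_T(M)_{\mathfrak m}$ has depth at most $s+1$.*

*Proof.* The indicator function of the nontrivial $p$-elements of $\bar\Pi$ is a Galois-invariant class function, so a nonzero multiple of it is a virtual character. The pullbacks of this character to $K^\pm$ agree on $H$. By (0.1) they define a class $x\in K^0_G(M)$. Let $y$ be its image in $K^0_T(M)$.

Let $\mathfrak a\subset RG$ be the ideal of characters vanishing on $C_\gamma$ for every component $\gamma$ of $K^\pm$ on which the character of $x$ is nonzero. Then $\mathfrak ax=0$. The ring $RG/\mathfrak a$ embeds in the finite extension $\prod RC_\gamma$, so it has dimension $s+1$. Hence the module $RT\cdot y$ has dimension at most $s+1$.

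We claim $y$ is nonzero at $\mathfrak m$. By Lemma 2.1(b), a finite subgroup of one of $K^\pm$ surjects onto $\bar\Pi$. So the character of $x$ is nonzero at some element of $p$-power order. A conjugate $t\in T$ of this element fixes a point of $M$, and its trace on the fibre of $y$ at that point is nonzero.

If $\phi\in RT$ annihilates $y$, it follows that $\phi(t)=0$. Now $\phi(t)\equiv\phi(1)$ modulo the prime over $p$ in a $p$-power cyclotomic ring, so $p$ divides $\phi(1)$. Thus $\phi\in\mathfrak m$, proving the claim.

Consequently $K^*_T(M)_{\mathfrak m}$ has an associated prime of dimension at most $s+1$. This bounds its depth [BH, Prop. 1.2.13]. ∎

We use one more observation. If $g\in K^\pm$ and $\operatorname{rk}Z_{K^\pm}(g)=n$, then $g$ centralizes a maximal torus of $G$ contained in $K^\pm_0$, and so lies in that torus. In other words,
$$\operatorname{rk}Z_{K^\pm}(g)=n\quad\Longrightarrow\quad g\text{ is trivial in }\Pi. \tag{5.2}$$

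**Theorem 5.6.** *Suppose $\pi_1G$ is torsion-free. The following are equivalent.*

*(i) $K^*_G(M)$ is a free $RG$-module.*

*(ii) $f$ is surjective and $K^*(M)$ is torsion-free.*

*(iii) $M$ is simply-connected and $c=0$.*

*Proof.* Assume (iii). By (5.1), $K^*_G(M)$ is projective. Finitely generated projective modules over a standard ring are free [Sw], so (i) holds.

Assume (i). The spectral sequence gives $K^*(M)=\mathbb Z\otimes_{RG}K^*_G(M)$, which implies (ii).

Assume (ii). Then $c=0$ by Lemma 5.1(a), so $\Pi=\pi_1M$. If $\Pi\ne1$, Lemma 1.1(b) supplies a quotient $\bar\Pi$ and a prime $p$ to which Lemma 5.5 applies. Together with Lemma 5.4, this gives $n+1\le s+1$, contradicting (5.2). ∎

In particular, a closed, simply-connected cohomogeneity-one manifold with $\chi(M)>0$ has $K^1(M)=0$ and torsion-free $K^0(M)$. Indeed, we may pass to a cover of $G$ with torsion-free fundamental group. The condition $\chi(M)>0$ gives a $T$-fixed point, so $c=0$. It also excludes two even spheres, for which $\chi(M)=\chi(G/K^-)+\chi(G/K^+)-\chi(G/H)=0$.

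**Theorem 5.7.** *Suppose $\pi_1G$ is torsion-free and $\pi_1M$ is finite, and let $p$ be an odd prime. Then $f\otimes\mathbb Z_{(p)}$ is surjective if and only if $c=0$ and $p\nmid|\pi_1M|$.*

*Proof.* Suppose $c=0$ and $p\nmid|\pi_1M|$. By Lemma 1.1(c), the action lifts to the universal cover $q\colon\tilde M\to M$. The lifted action has cohomogeneity one and a $T$-fixed point, so its forgetful map is surjective by Theorem 5.2.

The direct image $q_!$ commutes with forgetting, and $q_!q^*z=z\cdot q_!1$. The class $q_!1$ is $|\pi_1M|$ plus a nilpotent element, hence a unit at $p$. So $f\otimes\mathbb Z_{(p)}$ is surjective. This direction also holds for $p=2$.

Conversely, suppose $f\otimes\mathbb Z_{(p)}$ is surjective. Then $c=0$ by Lemma 5.1(a), so $\Pi=\pi_1M$. Assume $p$ divides $|\Pi|$. By Lemmas 5.4 and 5.5, one of $K^\pm$, call it $K$, contains an element $g$ that maps to a nontrivial $p$-element of $\Pi$ and satisfies $\operatorname{rk}Z_K(g)\ge n-1$. In particular $\delta_K(g)\le1$.

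Replacing $g$ by a power prime to $p$ can only enlarge its centralizer, so we may assume its class in $\pi_0K$ has $p$-power order. The image of $\pi_0H$ in $\pi_0K$ has index at most two, so it contains this class. By Lemma 2.1(b), the component of $g$ then contains an element $h\in H$ of $p$-power order.

Since $h$ has odd order, it has determinant one on both slices. Lemma 2.4 gives
$$\delta_{K^-}(h)=\delta_H(h)=\delta_{K^+}(h)\le1 .$$
Also $\dim H-\dim Z_H(h)$ is even, again because $h$ has odd order. The rank and the dimension of a compact Lie group have the same parity, so $\delta_H(h)$ is even. All three defects are therefore zero. One of $K^\pm$ has rank $n$, so (5.2) makes $h$ trivial in $\Pi$, a contradiction. ∎

**Example 5.8.** Let $\mathrm{SU}(2)$ act transitively on $\mathbb RP^2$, and let $\mathrm U(1)$ rotate $S^2$. The product actions on
$$M_k=(\mathbb RP^2)^k\times S^2$$
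have cohomogeneity one and $c=0$. They satisfy $K^1_G(M_k)=0$, because $K^\pm=H\times\mathrm U(1)$.

For $k=1$, the ring $K^*(M_1)$ is generated by equivariant line bundles, so $f$ is surjective although $\pi_1M_1\ne1$. For $k=2$, the Künneth theorem gives $K^1(M_2)\supseteq\operatorname{Tor}(\mathbb Z/2,\mathbb Z/2)\ne0$, so $f$ is not surjective. Thus Theorem 5.2(a) fails without the hypothesis on $\Pi$, and Theorem 5.7 fails at $p=2$.

**Remark 5.9.** The hypothesis on $\pi_1G$ can always be arranged by passing to a finite cover of $G$, but it cannot be omitted. Let $\mathrm{SU}(2)$ act on $S^3$ by conjugation, through $\mathrm{SO}(3)$. By Theorem 4.1, $K^1_{\mathrm{SU}(2)}(S^3)$ is generated by $t-t^{-1}$, and $K^1_{\mathrm{SO}(3)}(S^3)$ is generated by $(t+t^{-1})(t-t^{-1})$. The latter therefore has image of index two in $K^1(S^3)$.
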